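# The Mackey formula and Jordan decomposition for parahoric Lusztig induction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Mackey formula for positive-depth Lusztig induction, for two arbitrary Levi and parabolic subgroups, when one of the two representations is *nondegenerate*. This condition is weaker than genericity. The formula holds in the derived category, with integral coefficients, for all $p$ and $q$. On nondegenerate representations, Lusztig induction is concentrated in the middle degree and independent of the parabolic. Under a stabiliser condition it is a Morita equivalence. In particular, we prove Z. Chen's conjecture that Jordan induction equals Lusztig induction.

## 1. Introduction

### 1.1. Setting

Let $k$ be a non-archimedean local field with residue field $\mathbb F_q$ of characteristic $p$. Let $\mathbf G$ be a connected reductive $k$-group split over $\breve k$, let $x$ be a point of its building, and let $r>0$ be real.

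Let $G$ be the perfect algebraic group over $\overline{\mathbb F}_q$ with points $\mathbf G(\breve k)_{x,0}/\mathbf G(\breve k)_{x,r+}$. Write $F$ for its Frobenius, $G^s$ for its Moy–Prasad filtration, and $\bar G=G/G^{0+}$. Let $\mathfrak g_s$ be the graded pieces of the Moy–Prasad filtration of the Lie algebra.

A *Levi subgroup* is an $F$-stable subgroup $L=Z_G(\lambda)$, where $\lambda$ is a cocharacter of $G$. The associated *parabolic* is $P=LU$, where $U$ is the subgroup contracted by $\lambda$. Taking Teichmüller lifts of cocharacters gives all the pairs $(L_r,P_r)$ of [Cha, ZY]. Put
$$X_U=\{g\in G: g^{-1}F(g)\in FU\},\qquad Y_U=\{gU\in G/U: g^{-1}F(g)\in U\cdot FU\}.$$
Then $Y_U=X_U/(U\cap FU)$ is smooth of dimension $d_U=\dim U-\dim(U\cap FU)$.

Let $\Lambda$ be $\overline{\mathbb Q}_\ell$, $\overline{\mathbb Z}_\ell$ or $\overline{\mathbb F}_\ell$, with $\ell\ne p$. The complex of bimodules
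$$\mathcal R_U^G=R\Gamma_c(Y_U,\Lambda)[d_U]$$
defines a functor $D^b(\Lambda L^F)\to D^b(\Lambda G^F)$, with right adjoint ${}^*\mathcal R_U^G$. Over $\overline{\mathbb Q}_\ell$ it induces $(-1)^{d_U}R_{L,P}^G$, where $R^G_{L,P}$ is parahoric Lusztig induction.

The signs of the $\lambda$-weights give decompositions $\mathfrak g_s=\mathfrak l_s\oplus\mathfrak n_s$ and $\mathfrak n_s=\mathfrak u_s\oplus\mathfrak u_s^-$. Put $\mathfrak l=\mathfrak l_r=L\cap G^r$. We extend $\phi\in\mathfrak l^*$ by zero on $\mathfrak n_r$ and set $B_\phi(a,b)=\phi([a,b])$.

**Definition.** A functional $\phi\in\mathfrak l^*$ is *nondegenerate* if
$$B_{\phi'}:\mathfrak n_s\times\mathfrak n_{r-s}\to\overline{\mathbb F}_q$$
is a perfect pairing for all $0\le s\le r$ and all $\phi'$ in the closure of the orbit $L\phi$.

If $r$ is an integer, it suffices to test $\phi'=\phi$. Indeed, $\mathfrak n_s$ and $\mathfrak n_{r-s}$ then have opposite weights under a maximal torus of $L$, so $\det B_\phi$ is $L$-invariant. If moreover $x$ is hyperspecial, the condition says that the centraliser of $\phi$ in $\mathfrak g_0$ lies in $\mathfrak l_0$.

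Fix a nontrivial character $\psi:\mathbb F_q\to\Lambda^\times$. For a rational functional $\xi$ on a vector group $A$, let $e_\xi\in\Lambda A^F$ be the idempotent of $\psi\circ\xi$. A representation *lies over* a set of functionals if the sum of their idempotents acts on it as the identity.

Let $e\in\Lambda\mathfrak l^F$ be the sum of the $e_\phi$ over all nondegenerate $\phi\in\mathfrak l^{*F}$. It is central in $\Lambda L^F$. A representation $\rho$ of $L^F$ is *nondegenerate* if $e\rho=\rho$.

The $(L,G)$-*generic* representations of the literature lie over nondegenerate functionals that are **fixed by $L$**. We allow $\phi$ to be non-central, and in particular to have a nilpotent part.

### 1.2. Previous results

In depth zero, Lusztig [L76] proved that $R_L^G$ is an isometry on suitable series. Bonnafé–Rouquier [BR] and Bonnafé–Dat–Rouquier [BDR] refined this to a Morita equivalence independent of $P$. The depth-zero Mackey formula was proved for $q>2$ in [BM], and in general by Cotner [Cot].

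In positive depth, the best results known to us are the following.

- The generic Mackey formula was proved for two tori in [L04, St, CI], and for a Levi subgroup and a torus by Chan [Cha].
- Z. Yu [ZY] proved $\langle R^G_{L,P}\rho,R^G_{L,P}\rho'\rangle=\langle\rho,\rho'\rangle$ for generic constituents $\rho,\rho'$ of a single $R_T^L\theta$. Here $p$ is odd, good and prime to $|\pi_1(\mathbf G_{\rm der})|$. The Mackey formula for two Levi subgroups is left open there.
- Takaya [Ta], building on Ivanov–Nie [IN], proved middle concentration and identified Lusztig induction with the twisted Yu construction. This is for elliptic $L$, *convex* $P$, and $\rho$ a generic character times a representation of smaller depth. For other $P$ the result depends on a vanishing conjecture.
- Chen [Che] conjectured an explicit formula for $R^G_{L,P}\rho$ for $\mathrm{GL}_n$, in which $\phi$ has an arbitrary nilpotent part.

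For elliptic tori, [Cha, Nie, IN] also treat characters that are degenerate in our sense. We do not recover those results.

### 1.3. New results

There is no assumption on $p$, $q$, $L$ or $P$ in the following theorems.

**Theorem A (structure).** *The complex $\mathcal R_U^Ge$ has cohomology only in degree $0$, and up to isomorphism it does not depend on $P$. For nondegenerate $\rho$,*
$$\mathcal R_U^G(\rho)\cong\operatorname{Ind}_{(LG^{r/2})^F}^{G^F}\big(\kappa\otimes_{\Lambda\mathfrak l^F}\rho\big),$$
*where $\kappa$ is the sum of Heisenberg representations in Proposition 5.1. If $\mathfrak n_{r/2}=0$ and $\rho\neq0$, then $d_U$ is even and the inducing representation is the inflation of $\rho$.*

Let $M=Z_G(\mu)$ be a second Levi subgroup, with parabolic $Q=MV$. Let $S$ and $S'$ be the maximal central tori of $L$ and $M$. Put $\mathcal S=\{n\in G:{}^nS'\subset L\}$. This is the set of $n$ such that $K_n=L\cap{}^nM$ contains a maximal torus of $G$.

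**Theorem B (Mackey formula).** *There is an isomorphism of functors $D^b(\Lambda M^F)\to D^b(\Lambda L^F)$:*
$$e\,{}^*\mathcal R_U^G\circ\mathcal R_V^G\ \cong\bigoplus_{n\in L^F\backslash\mathcal S^F/M^F}e\,\mathcal R^L_{L\cap{}^nV}\circ{}^*\mathcal R^{{}^nM}_{U\cap{}^nM}\circ\operatorname{ad}n.\tag{1}$$
*For every nondegenerate character $\rho$ of $L^F$ and every character $\sigma$ of $M^F$,*
$$\langle R^G_{L,P}\rho,\,R^G_{M,Q}\sigma\rangle=\sum_{n\in L^F\backslash\mathcal S^F/M^F}\big\langle{}^*R^L_{K_n,L\cap{}^nQ}\,\rho,\ {}^*R^{{}^nM}_{K_n,P\cap{}^nM}\,{}^n\sigma\big\rangle.\tag{2}$$

**Theorem C (Jordan decomposition).** *Let $\Omega\subset\mathfrak l^{*F}$ be an $L^F$-stable set of nondegenerate functionals. Assume that $g\Omega\cap\Omega=\emptyset$ in $\mathfrak g_r^*$ for all $g\in\bar G^F\smallsetminus\bar L^F$, where $\bar L$ is the image of $L$. Then $\mathcal R_U^G$ is an equivalence from $\Lambda L^F$-modules lying over $\Omega$ to $\Lambda G^F$-modules lying over $G^F\Omega$. In particular,*
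$$\langle R^G_{L,P}\rho,R^G_{L,P}\rho'\rangle=\langle\rho,\rho'\rangle$$
*for all $\rho,\rho'$ lying over $\Omega$.*

Section 7 deduces the theorem of [ZY] and Chen's conjecture. It also shows that nondegeneracy is necessary for (2) in the hyperspecial Harish-Chandra case, and that it cannot be dropped even for elliptic $L$.

**Method.** We descend from $G$ to a Heisenberg-type subquotient, along a chain modelled on J.-K. Yu's construction [JY] and the depth filtration of [Ta]. The main point is to fix a character of a normal vector subgroup on *both* sides of the cohomology (Lemma 3.1). This makes convexity unnecessary. The last step uses the two-step varieties of [BDR] and a commutator argument going back to [L04].

## 2. Preliminaries

Varieties are perfections of varieties, which does not affect étale cohomology. We omit Tate twists. A torsor under a connected unipotent group of dimension $c$ shifts $R\Gamma_c$ by $[-2c]$. We write $\mathcal L_\psi$ for the Artin–Schreier sheaf on $\mathbb A^1$, so $R\Gamma_c(\mathbb A^1,\mathcal L_\psi)=0$.

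The proofs of Theorems A–C use only the following standard properties of $G$ (see [KP, Ch. 13]).

- The $G^s$ are connected, normal and $F$-stable, with finitely many jumps. Also $[G^s,G^t]\subset G^{s+t}$ and $G^{r+}=1$.
- The group $\bar G$ is reductive with Lie algebra $\mathfrak g_0$. It acts on the graded Lie algebra $\bigoplus\mathfrak g_s$, and the derivative of the action is the bracket.
- For $0<s\le r$, there are isomorphisms $G^s/G^{s+}\cong\mathfrak g_s$ that respect $F$ and $\bar G$ and turn commutators into brackets.

These properties pass to Levi subgroups. Our results therefore apply with a Levi subgroup in place of $G$.

We also use three standard facts.

**(F1) Big cells** [CGP, §2.1]. Let a cocharacter $\mu$ act on a connected affine group $H$. Let $V_H,M_H,V_H^-$ be the contracted, fixed and expanded subgroups. They are connected, and their formation commutes with equivariant surjections. Multiplication $V_H\times M_H\times V_H^-\to H$ is an open immersion, and it is an isomorphism if $H$ is unipotent. If a product $vmv'$ in this cell lies in a $\mu$-stable closed subgroup, then so do $v$, $m$ and $v'$.

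In particular, $V\cdot FV=V\cdot(FV\cap V^-)$. For an $F$-stable subquotient $H$ of $G$ on which $S'$ acts, we write $X_V^H,Y_V^H,d_V^H,\mathcal R_V^H$ for the objects attached to $(H,V_H)$.

**(F2) Double cosets.** The map $LnM\mapsto\bar P\bar n\bar Q$ is a bijection $L\backslash\mathcal S/M\to\bar P\backslash\bar G/\bar Q$. Indeed, by conjugacy of maximal tori in $G$, $L$ and $M$, both sets are $W_{\bar L}\backslash W_{\bar G}/W_{\bar M}$. The groups $K_n$ are connected. By Lang's theorem, the $F$-stable double cosets therefore correspond bijectively to $L^F\backslash\mathcal S^F/M^F$.

**(F3) Transitivity** [L76; Cha, §3]. Let $V'$ be the unipotent group attached to a Levi subgroup of $M_H$. Multiplication gives $X_V^H\times_{M_H^F}X_{V'}^{M_H}\cong X^H_{VV'}$. The proof uses only Lang's theorem. Hence $\mathcal R_V^H\circ\mathcal R_{V'}^{M_H}\cong\mathcal R^H_{VV'}$, and the dimensions $d$ add.

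## 3. Localisation

**Lemma 3.1.** *Let $H$ be a subquotient as above that contains $S'$. Let $A\subset H$ be an $F$-stable normal vector subgroup on which $H$ acts linearly. Let $\xi\in A^{*F}$ and $\eta\in(A\cap M_H)^{*F}\subset A^{*F}$. Put*
$$Z(\xi,\eta)=\{g\in X_V^H:\ g^{-1}\xi\in\eta+(A^*)^{\mu>0}\}.$$
*If $Z\subset X_V^H$ is a locally closed union of fibres of $X_V^H\to H/A$ that misses $Z(\xi,\eta)$, then $e_\xi R\Gamma_c(Z)e_\eta=0$.*

*Proof.* We drop the subscript $H$. By proper base change, we may assume that $Z$ is the fibre through one point $g$. Suppose $e_\xi R\Gamma_c(Z)e_\eta\neq0$. We show that $g\in Z(\xi,\eta)$.

We have $Z=A'g$, where
$$A'=\{a\in A:F(a)-a\in W\},\qquad W={}^g(A\cap FV)=F({}^g(A\cap V)).$$
The last equality holds because $F(g)\in g\,FV$.

The map $A'\to W$ is a restriction of the Lang covering. Thus $e_\xi R\Gamma_c(A')$ is the cohomology of $W$ with coefficients in $\xi^*\mathcal L_\psi^{\pm1}$. Its nonvanishing forces $\xi(W)=0$. As $\xi$ is rational, $g^{-1}\xi$ vanishes on $A\cap V$.

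It follows that $\xi(A')\subset\mathbb F_q$, so $\psi\circ\xi$ is a character of $A'/A'^\circ$. We have $A'=A^FA'^\circ$, and $A'^\circ$ acts trivially on cohomology. Hence $A'$ acts on $e_\xi H_c^*(A')$ through $\psi\circ\xi$.

Right multiplication by $b\in(A\cap M)^F$ is translation by ${}^gb\in A'$. So $\psi(\xi({}^gb))=\psi(\eta(b))$ for all such $b$. Both arguments of $\psi$ are $\mathbb F_q$-linear in $b$. Hence $g^{-1}\xi=\eta$ on $A\cap M$. ∎

Let $K\subset L$ be a Levi subgroup, and put $\mathfrak k=K\cap\mathfrak l$. Let $e_K\in\Lambda\mathfrak k^F$ be the sum of the $e_\phi$ over those $\phi\in\mathfrak k^{*F}\subset\mathfrak l^{*F}$ that are nondegenerate for $(L,G)$.

If $S'\subset L$ and $K=L\cap M$, these $\phi$ are also nondegenerate for $(K,M)$. To see this, take $S'$-invariants in the pairings.

**Lemma 3.2.** *Assume $S'\subset L$, and put $K=L\cap M$. Let $H\supset L$ be a subquotient in which $\mathfrak l$ is normal, and which acts on $\mathfrak l$ through the image of $L$. Then $e\,\mathcal R_V^H=\mathcal R_V^H\,e_K$.*

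*Proof.* Apply Lemma 3.1 with $A=\mathfrak l$. If $e_\xi\mathcal R_V^He_\eta\ne0$, then $\eta\in\overline{L\xi}$. Since $\bar L$ is reductive, $\overline{L\xi}$ and $\overline{L\eta}$ contain the same unique closed orbit.

The locus where one of the pairings fails to be perfect is closed and $L$-stable. It therefore meets an orbit closure if and only if it contains the closed orbit in it. Thus $\xi$ is nondegenerate if and only if $\eta$ is. ∎

## 4. Descent to depth $r/2$

For $t>r/2$, the group $G^t$ is commutative. Put
$$N^t=(U\cap G^t)(U^-\cap G^t)=[S,G^t].$$
This subgroup is $F$-stable, normalised by $L$, and independent of $P$. For $0\le s\le r/2$, define
$$G(s)=LG^s/N^{(r-s)+}.$$
Then $G(0)=G$, and $L$ embeds in every $G(s)$. Lemma 3.2 applies to $G(s)$ when $s>0$.

Choose a finite subdivision of $[0,r/2]$ containing every $s$ for which $s$ or $r-s$ is a jump. In this section we fix consecutive points $s<s'$ and put $H=G(s)$, $H'=G(s')$. Define the following subgroups of $H$.

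- $H_1$ is the image of $LG^{s+}$.
- $H_2$ is the image of $(L\cap G^{0+})G^{s+}$.
- $C\cong\mathfrak n_{r-s}$ is the image of $N^{r-s}$. Thus $H'=H_1/C$.
- $A=\mathfrak l\oplus C$.

Both $A$ and $H_2$ are normal in $H$, and $A$ is central in $H_2$. The quotient $\bar H=H/H_2$ acts linearly on $A$. Bars denote images in $\bar H$. We view $\mathfrak l^*$ inside $A^*$ by extension by zero.

If $s=0$, then $\bar H=\bar G$ and $A=\mathfrak g_r$. If $s>0$, then $\bar H=\bar L\ltimes\mathfrak n_s$, and
$$z\phi=\phi-B_\phi(z,\cdot)\qquad(z\in\mathfrak n_s,\ \phi\in\mathfrak l^*),\tag{3}$$
where the last term is a functional on $C$.

For the rest of this section, $U,V,M,Q$ denote the corresponding subgroups of $H$.

**Lemma 4.1.** *Let $\phi\in\mathfrak l^*$ be nondegenerate.*

1. *The map $u\mapsto u\phi$ is a bijection $\bar U\to\phi+(A^*)^{\lambda>0}$.*
2. *Let $\nu$ be a cocharacter of $L$ and let $u\in\bar U$. If $u\phi\in(A^*)^{\nu\ge0}$, then $u$ lies in the parabolic $P_{\bar H}(\nu)$ attached to $\nu$.*

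*The same holds for $(\bar U^-,-\lambda)$.*

*Proof.* For $s>0$, injectivity follows from (3). For $s=0$, the differential of the orbit map is $z\mapsto-B_\phi(z,\cdot)$, which is injective. So the stabiliser of $\phi$ in $\bar U$ is finite. It is normalised by $\lambda$, which contracts $\bar U$, so it is trivial.

Now let $\nu$ be a cocharacter of $L$ with $\phi\in(A^*)^{\nu\ge0}$. The orbit map restricts to an injection
$$\bar U\cap P_{\bar H}(\nu)\longrightarrow\phi+(A^*)^{\lambda>0,\ \nu\ge0}.\tag{4}$$
The limit $\phi_0=\lim_{t\to0}\nu(t)\phi$ is fixed by $\lambda$ and $\nu$, and $B_{\phi_0}$ is perfect. Hence
$$\dim\mathfrak g_s^{\lambda>0,\,\nu\ge0}=\dim\mathfrak g_{r-s}^{\lambda<0,\,\nu\le0}.$$
So the two sides of (4) have the same dimension. Orbits of unipotent groups on affine varieties are closed, so (4) is bijective.

Taking $\nu$ trivial gives part 1. In part 2, $\phi$ is the $\lambda$-weight zero component of $u\phi$, so $\phi\in(A^*)^{\nu\ge0}$. Now compare (4) with part 1. ∎

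**Lemma 4.2.** *Assume $S'\subset L$, and put $K=L\cap M$. Then*
$$e\,R\Gamma_c(Y_V^{H_1})^{C^F}[d_V^H]\cong e\,\mathcal R_V^{H'}.$$
*If $e_K\ne0$, then $d_V^H\equiv d_V^{H'}\pmod 2$.*

*Proof.* For an $S'$-module $W$, put $\delta(W)=\dim W^{\mu>0,\,F\mu<0}$. The projection and the Lang map give an isomorphism
$$C^F\backslash X_V^{H_1}\cong X_V^{H'}\times_{FV_{H'}}FV_{H_1}.$$
This is a torsor under $C\cap FV$ over $X_V^{H'}$. Hence
$$R\Gamma_c(Y_V^{H_1})^{C^F}\cong R\Gamma_c(Y_V^{H'})[-2\delta(\mathfrak n_{r-s})].$$
Also $d_V^H-d_V^{H'}=\delta(\mathfrak n_s)+\delta(\mathfrak n_{r-s})$.

If $e_K=0$, both sides of the asserted isomorphism vanish by Lemma 3.2. Otherwise some nondegenerate $\phi$ is fixed by $S'$, so $\mathfrak n_s$ and $\mathfrak n_{r-s}$ are dual $S'$-modules. Frobenius gives $\dim\mathfrak n_s^{\mu>0}=\dim\mathfrak n_s^{F\mu>0}$. Therefore
$$\delta(\mathfrak n_s)=\dim\mathfrak n_s^{\mu<0,\,F\mu>0}=\delta(\mathfrak n_{r-s}),$$
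which proves both assertions. ∎

**Proposition 4.3.** $\ \mathcal R_U^He\cong\operatorname{Ind}_{H_1^F}^{H^F}\operatorname{Inf}_{H'^F}^{H_1^F}\mathcal R_U^{H'}e$.

*Proof.* The closed subvariety $Y_U^{H_1}\subset Y_U^H$ maps to $(H_1/H_2)^F=\bar L^F$. Let $Y^\circ$ be the fibre over $1$. Restriction, followed by projection to invariants, gives a map of complexes of bimodules
$$R\Gamma_c(Y_U^H)\longrightarrow\operatorname{Ind}_{H_1^F}^{H^F}R\Gamma_c(Y_U^{H_1})^{C^F}=\bigoplus_{\gamma\in H^F/H_2^F}R\Gamma_c(\gamma Y^\circ)^{{}^\gamma C^F}.\tag{5}$$
By Lemmas 3.2 and 4.2, it suffices to show that (5) is an isomorphism on the $(e_\xi,e_\phi)$-part, for each $\xi\in A^{*F}$ and each nondegenerate $\phi\in\mathfrak l^{*F}$.

On $\gamma Y^\circ$, the right action of $b\in\mathfrak l^F$ equals the left action of ${}^\gamma b$. So this part of the target is $\bigoplus_{\gamma\phi=\xi}e_\xi R\Gamma_c(\gamma Y^\circ)e_\phi$. By Lemma 3.1 and excision, it remains to prove
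$$\{gU\in Y_U^H:\ g^{-1}\xi\in\phi+(A^*)^{\lambda>0}\}=\bigsqcup_{\gamma\phi=\xi}\gamma Y^\circ.$$

The inclusion $\supset$ is clear. Let $gU$ lie in the left side. By Lemma 4.1(1), we can choose the representative $g$ so that $g\phi=\xi$. This determines $\bar g$, which shows that the union is disjoint.

As $\phi$ and $\xi$ are rational, $g^{-1}F(g)$ fixes $\phi$. Write $g^{-1}F(g)=u_1u_2$ with $u_1\in U$ and $u_2\in FU\cap U^-$. Then
$$u_1^{-1}\phi=u_2\phi\in\big(\phi+(A^*)^{\lambda>0}\big)\cap\big(\phi+(A^*)^{\lambda<0}\big)=\{\phi\}.$$
Lemma 4.1(1) gives $u_1,u_2\in H_2$. Thus $\bar g\in\bar H^F$. If $\gamma\in H^F$ lifts $\bar g$, then $\gamma\phi=\xi$ and $gU\in\gamma Y^\circ$. ∎

**Proposition 4.4.** *If $s=0$, let $M$ be arbitrary and let $n$ run over $L^F\backslash\mathcal S^F/M^F$. If $s>0$, assume $S'\subset L$ and take only $n=1$. Then*
$$e\,(\mathcal R_V^H)^{C^F}\cong\bigoplus_n e\,\mathcal R^{H'}_{{}^nV}\otimes_{\Lambda(H_1\cap{}^nM)^F}\Lambda[nM^F].$$

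*Proof.* **Step 1: the support.** Let $\phi$ be nondegenerate and suppose $g^{-1}\phi\in(A^*)^{\mu\ge0}$. We claim that $g\in H_1nQ$, for some $n\in\mathcal S$ if $s=0$, and for $n=1$ if $s>0$.

If $s=0$, use (F2) to write $\bar g=u\bar nv$ with $u\in\bar U$, $n\in\mathcal S$ and $v\in\bar V$. Then $u^{-1}\phi\in(A^*)^{\nu\ge0}$ for the cocharacter $\nu={}^n\mu$ of $L$. Lemma 4.1(2) gives $u\in{}^{\bar n}\bar Q$, so $\bar g\in\bar n\bar Q$.

If $s>0$, write $\bar g=lz_+z_-$ with $l\in\bar L$, $z_+\in\mathfrak u_s$ and $z_-\in\mathfrak u_s^-$. Put $\phi_1=l^{-1}\phi$. By (3),
$$g^{-1}\phi=\phi_1+B_{\phi_1}(z_+,\cdot)+B_{\phi_1}(z_-,\cdot).$$
The three terms have zero, positive and negative $\lambda$-weights respectively, so each lies in $(A^*)^{\mu\ge0}$. Lemma 4.1(2) gives $z_\pm\in\bar Q$. This proves the claim.

Each set $H_1nQ$ is closed in $H$. For $s=0$, this holds because $\bar L\cap{}^{\bar n}\bar Q$ is parabolic in $\bar L$. For $s>0$, the set is the preimage of $\bar L\cdot\mathfrak n_s^{\mu\ge0}$. By (F2), the sets attached to distinct double cosets $LnM$ are disjoint. Lemma 3.1 and excision now give
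$$e\,R\Gamma_c(Y_V^H)^{C^F}\cong\bigoplus_n e\,R\Gamma_c(Y_n)^{C^F},\qquad Y_n=Y_V^H\cap H_1nQ/V.$$
For $s=0$, this sum is over $L\backslash\mathcal S/M$.

**Step 2: rationality.** Let $s=0$ and $Y_n\neq\emptyset$. After changing $n$ within $LnM$, we have
$$h:=\bar n^{-1}F(\bar n)\in\bar V\cdot F\bar V\subset\bar V\bar V^-.$$
For $t\in\bar S$, put $m=\bar n^{-1}t\bar n$ and $m'=F(\bar n)^{-1}tF(\bar n)$. Both lie in $\bar M$, and $mh=hm'$. Comparing $\bar M$-components in the big cell gives $m=m'$. Hence $F(\bar n)\in\bar L\bar n$. By (F2), $LnM$ is $F$-stable and we may take $n\in\mathcal S^F$.

**Step 3: the pieces.** Right translation by $n^{-1}$ replaces $(M,V)$ by $({}^nM,{}^nV)$, so we may assume $n=1$. Let $hmV\in Y_1$, with $h\in H_1$ and $m\in M$. Then
$$h^{-1}F(h)\in V\cdot mF(m)^{-1}\cdot(FV\cap V^-).$$
By (F1), all three factors lie in $H_1$. Using Lang's theorem in $H_1\cap M$, we may arrange that $m\in M^F$. Then $h$ defines a point of $Y_V^{H_1}$.

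The closed subvarieties $Y_V^{H_1}m$, for $m\in(H_1\cap M)^F\backslash M^F$, are disjoint by (F1). Hence
$$Y_1=Y_V^{H_1}\times_{(H_1\cap M)^F}M^F.$$
Lemma 4.2 finishes the proof. ∎

## 5. The Heisenberg step

From now on $H=G(r/2)$, $\mathfrak n=\mathfrak n_{r/2}$ and $\mathfrak u=\mathfrak u_{r/2}$. In this section $U$ denotes $U_H\cong\mathfrak u$.

The subgroup $E=U\mathfrak lU^-$ is normal in $H$, with $H=EL$ and $E\cap L=\mathfrak l$. It is a central extension of $\mathfrak n$ by $\mathfrak l$. Its commutator map is the $\mathfrak l$-component $[\ ,\ ]_{\mathfrak l}$ of the bracket.

**Proposition 5.1.** *For nondegenerate $\phi\in\mathfrak l^{*F}$, the complex $\mathcal R_U^Ee_\phi$ is a free $\Lambda$-module $\kappa_\phi$ in degree $0$, and $\Lambda E^Fe_\phi\cong\operatorname{End}_\Lambda(\kappa_\phi)$. Put $\kappa=\bigoplus_\phi\kappa_\phi$. Then $\mathcal R_U^He$ is concentrated in degree $0$ and defines an equivalence*
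$$\Theta:\ \Lambda L^Fe\text{-mod}\xrightarrow{\ \sim\ }\Lambda H^Fe\text{-mod},\qquad\rho\mapsto\kappa\otimes_{\Lambda\mathfrak l^F}\rho.$$

Here $L^F$ acts diagonally, and its action on $\kappa$ comes from conjugation on $Y_U^E$.

*Proof.* First let $\Lambda=\overline{\mathbb F}_\ell$. The pairing $\psi\circ B_\phi$ on $\mathfrak n^F$ is perfect, so $\Lambda E^Fe_\phi$ is a matrix algebra. This also holds for $p=2$. Let $m_\phi(t)\in\mathbb N[t]$ be the graded multiplicity of its simple module in $H_c^*(X_U^E)$.

As in [DL, §6], the map $(g,g')\mapsto(g^{-1}Fg,\ g'^{-1}Fg',\ g^{-1}g')$ identifies $E^F\backslash(X_U^E\times X_U^E)$ with
$$\Sigma=\{(u,u',y)\in FU\times FU\times E:\ uF(y)=yu'\}.$$
The group $\mathfrak l^F$ acts by translating $y$. By the Künneth formula, $H_c^*(\Sigma)e_\phi$ has Poincaré polynomial $m_\phi m_{-\phi}$.

Project $\Sigma$ to the image $\bar y\in\mathfrak n$ of $y$. Fix a lift $y_0$ of $\bar y$, and write $y=y_0b$ with $b\in\mathfrak l$. The fibre is empty unless $y_0^{-1}F(y_0)\in FU\cdot b_0$ for some $b_0\in\mathfrak l$. In that case the fibre is
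$$\{(u,b)\in F\mathfrak u\times\mathfrak l:\ b-F(b)=[u,\bar y]_{\mathfrak l}+b_0\}.$$
The $e_\phi$-part of its cohomology vanishes unless $B_\phi(F\mathfrak u,\bar y)=0$. Since $F\mathfrak u$ is Lagrangian, this means $\bar y\in F\mathfrak u$. As $F\bar y-\bar y\in F\mathfrak u$, we then have $\bar y\in\mathfrak u\cap F\mathfrak u$.

Over $\mathfrak u\cap F\mathfrak u$, the variety $\Sigma$ is $FU\times(U\cap FU)\times\mathfrak l^F$. Hence
$$m_\phi m_{-\phi}=t^{2c},\qquad c=\dim U+\dim(U\cap FU).$$

The variety $Y_U^E$ is smooth, and it is closed in the affine space $E/U$. By Artin vanishing, $H_c^i(Y_U^E)=0$ for $i<d_U^E$. So $t^c$ divides both $m_\phi$ and $m_{-\phi}$, which forces $m_\phi=t^c$. This proves the first assertion over $\overline{\mathbb F}_\ell$. Nakayama's lemma for perfect complexes gives it over $\overline{\mathbb Z}_\ell$, and hence over $\overline{\mathbb Q}_\ell$.

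A point of $Y_U^H$ has $F$-fixed image in $H/E=L/\mathfrak l$. Therefore
$$Y_U^H=Y_U^E\times_{\mathfrak l^F}L^F=H^F\times_{E^F}Y_U^E.$$
So $\mathcal R_U^He$ defines the functor $\kappa\otimes_{\Lambda\mathfrak l^F}-$, with right adjoint $\operatorname{Hom}_{E^F}(\kappa,-)$. The unit and counit are those of the Morita equivalence between $\Lambda\mathfrak l^Fe$ and $\Lambda E^Fe$ given by $\kappa$. They are therefore isomorphisms. ∎

**Proposition 5.2 (change of parabolic).** *Let $K\subset L$ be a Levi subgroup. Let $V_1,V_2\subset H$ be the subgroups contracted by cocharacters $\nu_1,\nu_2$ with centraliser $K$. Assume $V_1\cap L=V_2\cap L$ and $e_K\ne0$. Then*
$$\mathcal R_{V_1}^He_K\cong\mathcal R^H_{V_2}e_K,\qquad d^H_{V_1}\equiv d^H_{V_2}\pmod2.$$

*Proof.* For any two such cocharacters, put $V_3=FV_1$ and $\nu_3=F\nu_1$. Define
$$Y(V_1,V_2)=\{(g_1V_1,g_2V_2):\ g_1^{-1}g_2\in V_1V_2,\ \ g_2^{-1}F(g_1)\in V_2V_3\},$$
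$$d(V_1,V_2)=\dim(V_1\cap V_2^-)+\dim(V_2\cap V_3^-).$$
The map $(g_1,g_2)\mapsto(g_2,Fg_1)$ is an $(H^F\times K^F)$-equivariant isomorphism $Y(V_1,V_2)\cong Y(V_2,FV_1)$. Also $d(V_1,V_2)=d(V_2,FV_1)$. So it suffices to prove the following claim, which applies to both pairs.

*Claim. If $V_2\cap L$ equals $V_1\cap L$ or $V_3\cap L$, then*
$$R\Gamma_c(Y(V_1,V_2))e_K[d(V_1,V_2)]\cong\mathcal R^H_{V_1}e_K,\qquad d(V_1,V_2)\equiv d^H_{V_1}\pmod2.$$

Put $D=V_1^-\cap V_2\cap V_3^-$ and $D'=V_1\cap V_2^-\cap V_3$. Both meet $L$ trivially. By (F1), they lie in $E$ and embed in $\mathfrak n$.

Let $S''$ be the maximal central torus of $K$. Since $e_K\neq0$, the $S''$-module $\mathfrak n$ is self-dual. So $\dim D=\dim D'$. Sorting weights by their signs under $\nu_1,\nu_2,\nu_3$ gives
$$d(V_1,V_2)=d^H_{V_1}+\dim D+\dim D'=d^H_{V_1}+2\dim D'.\tag{6}$$

Write $y=g_1^{-1}F(g_1)$. Let $Y^{\rm cl}\subset Y(V_1,V_2)$ be the subset where $y\in V_1\mathfrak kV_3$. It is closed, because $V_1\mathfrak kV_3$ is an orbit of a unipotent group in $H$. Let $Y^{\rm op}$ be its complement.

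*The closed part.* For a point of $Y^{\rm cl}$, choose representatives with $y\in bV_3$, $b\in\mathfrak k$, and $g_2=g_1h$, $h\in V_1$. Then $h^{-1}bv'v''\in V_2$ for some $v'\in V_3\cap V_1$ and $v''\in V_3\cap V_1^-$. Apply (F1) to $\nu_1$ and the subgroup $V_2$. It gives $b=1$ and $h^{-1}v'\in V_2$.

So the point is $(gV_1,gV_2)$ with $g=g_1v'\in X^H_{V_1}$. Thus $Y^{\rm cl}=X^H_{V_1}/(V_1\cap V_2\cap V_3)$, and
$$R\Gamma_c(Y^{\rm cl})\cong R\Gamma_c(Y^H_{V_1})[-2\dim D'].$$
By (6), it remains to show that $R\Gamma_c(Y^{\rm op})e_\phi=0$ for every nondegenerate $\phi\in\mathfrak k^{*F}$.

*The open part.* Define $\tilde Y$ in the same way as $Y^{\rm op}$, but with the weaker condition $g_2^{-1}F(g_1)\in V_2\mathfrak kV_3$. Let $\beta:\tilde Y\to\mathfrak k$ be the $\mathfrak k$-component of this element. It is a morphism by (F1).

Right multiplication $Y^{\rm op}\times\mathfrak k\to\tilde Y$ is the pullback of the Lang covering of $\mathfrak k$ along $\beta$. Up to a shift, $R\Gamma_c(Y^{\rm op})e_\phi$ is therefore $R\Gamma_c(\tilde Y,(\phi\beta)^*\mathcal L_\psi^{\pm1})$. We show that this sheaf has no cohomology on any fibre
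$$\Phi=\{hV_2:\ h\in V_1,\ h^{-1}y\in V_2\mathfrak kV_3\}$$
of the projection to $g_1V_1$.

If $\Phi\neq\emptyset$, then $y\in V_1V_2\mathfrak kV_3=V_1D\mathfrak kV_3$. So we may choose $g_1$ with $y=zw$, where $1\ne z\in D$ and $w\in\mathfrak kV_3$.

Decompose the image $\bar z\in\mathfrak n$ into $S''$-weight components $z_\chi$. Among the weights with $z_\chi\ne0$, choose $\chi$ with $\langle\chi,\nu_3\rangle$ minimal. Choose $v\in\mathfrak n$ of weight $-\chi$ with $B_\phi(v,z_\chi)=1$. Since $v$ lies in $\mathfrak u$ or $\mathfrak u^-$, the line $t\mapsto tv$ defines a one-parameter subgroup $a(t)$ of $U$ or $U^-$. It lies in $V_1\cap V_3$, and
$$z^{-1}a(t)z=a(t)\cdot t[v,\bar z]_{\mathfrak l}.$$
By the choice of $\chi$, all $\nu_3$-weights in $[v,\bar z]_{\mathfrak l}$ are nonnegative. Its weight zero part lies in $\mathfrak k$, so it equals $[v,z_\chi]$.

Hence $y^{-1}a(t)y\in\mathfrak kV_3$, with $\mathfrak k$-component $t[v,z_\chi]$. So $hV_2\mapsto a(t)hV_2$ is a $\mathbb G_a$-action on $\Phi$ that changes $\phi\beta$ by $-t$. It follows that $\Phi\cong\mathbb A^1\times\Phi_0$, with $\phi\beta$ as first coordinate. The cohomology vanishes by the Künneth formula. ∎

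## 6. Proofs of the theorems

**Proof of Theorem A.** Iterating Proposition 4.3 gives
$$\mathcal R_U^Ge\cong\operatorname{Ind}_{(LG^{r/2})^F}^{G^F}\operatorname{Inf}\,\mathcal R_U^He.\tag{7}$$
Proposition 5.1 now gives concentration in degree $0$ and the formula. Proposition 5.2 with $K=L$ gives independence of $P$.

If $e\neq0$, Lemma 4.2 gives $d_U^G\equiv d_U^H\pmod2$. If $\mathfrak n_{r/2}=0$, then $H=L$, $d_U^H=0$, and $\Theta$ is the identity. ∎

**Proof of Theorem B.** Let $\operatorname{res}^G$ be the functor of $(N^{r/2+})^F$-invariants, from $G^F$-modules to $H^F$-modules. Taking right adjoints in (7) gives
$$e\,{}^*\mathcal R_U^G\cong\Theta^{-1}\circ e\operatorname{res}^G.\tag{8}$$

For $n\in\mathcal S^F$, the centraliser of ${}^nS'$ in $G(s)$ is the analogue of $G(s)$ for the pair $(K_n,{}^nM)$. Iterating Proposition 4.4 therefore gives
$$e\operatorname{res}^G\circ\mathcal R_V^G\cong\bigoplus_{n\in L^F\backslash\mathcal S^F/M^F}e\,\mathcal R^H_{{}^nV}\circ\operatorname{res}^{{}^nM}\circ\operatorname{ad}n.\tag{9}$$

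Fix $n$, and rename $({}^nM,{}^nV,K_n)$ as $(M,V,K)$. If $e_K=0$, the corresponding terms of (1) and (9) both vanish by Lemma 3.2. So assume $e_K\ne0$.

For $j\gg0$, the cocharacters $j\lambda+\mu$ and $j\mu+\lambda$ have centraliser $K$. In $H$ they contract
$$V_1=U_H\,(V\cap L)\qquad\text{and}\qquad V_2=V_H\,(U_H\cap M_H).$$
Both groups meet $L$ in $V\cap L$. Proposition 5.2 and (F3) give
$$\mathcal R_U^H\circ\mathcal R_V^Le_K\cong\mathcal R_V^H\circ\mathcal R_U^{M_H}e_K.$$

Let $\Theta_M$ be the equivalence of Proposition 5.1 for $(K,M)$. It commutes with $e_K$. By Lemma 3.2, the last isomorphism yields
$$\Theta^{-1}\circ e\,\mathcal R_V^H\cong e\,\mathcal R_V^L\circ\Theta_M^{-1}\circ e_K.$$
Substitute this into (9), and apply (8) to both $(L,G)$ and $(K,M)$. This proves (1).

When $e_K\ne0$, the parity statements in Lemma 4.2 and Proposition 5.2 give
$$d_U^G+d_V^L\equiv d^H_{V_1}\equiv d^H_{V_2}\equiv d_V^G+d_U^M\pmod2.$$
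So the normalising signs cancel when we pass to Grothendieck groups in (1). Pairing with $\rho$ gives (2). ∎

**Proof of Theorem C.** Put $e_\Omega=\sum_{\phi\in\Omega}e_\phi\in\Lambda\mathfrak l^F$. The equivalence $\Theta$ commutes with $e_\Omega$. By (7), it remains to treat each step of Section 4. We return to the notation of that section.

Let $\varepsilon\in\Lambda A^F$ be the idempotent of $\Omega\subset A^{*F}$. It is central in $\Lambda H_1^F$, and $\Lambda H_1^F\varepsilon=\Lambda H'^Fe_\Omega$. Its conjugates under $H^F/H_1^F$ are pairwise orthogonal:

- If $s=0$, this is the hypothesis on $\Omega$. Their sum is the idempotent of $G^F\Omega$.
- If $s>0$, then (3) shows that $\mathfrak n_s^F$ permutes the rational extensions of each $\phi\in\Omega$ to $A$ simply transitively. So the conjugates are orthogonal, and their sum is $e_\Omega$.

In either case let $\varepsilon'$ be the sum. Then $\varepsilon\Lambda H^F\varepsilon=\Lambda H_1^F\varepsilon$, and $\varepsilon$ generates $\Lambda H^F\varepsilon'$ as a two-sided ideal. Hence induction is a Morita equivalence from $\Lambda H_1^F\varepsilon$ to $\Lambda H^F\varepsilon'$. Composing these equivalences proves the theorem. ∎

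## 7. Consequences and sharpness

In this section $\Lambda=\overline{\mathbb Q}_\ell$.

**The theorem of [ZY].** A generic $\phi$ is fixed by $L$, and condition GE1 says that it is nondegenerate. Under the hypotheses on $p$ in [ZY] it also satisfies GE2, so its stabiliser in $\bar G$ is $\bar L$ [JY, §8]. By Lemma 3.1, all generic constituents of one $R_T^L\theta$ lie over the same $\phi$. So the main theorem of [ZY] follows from the case $\Omega=\{\phi\}$ of Theorem C.

**Convexity.** Theorem A gives the middle concentration of [Ta] without assuming $P$ convex or $L$ elliptic. Since $\mathcal R_U^Ge$ does not depend on $P$, Takaya's description of the resulting $G^F$-representation passes from any one convex parabolic to all parabolics.

**Chen's conjecture.** Let $\mathcal O$ be the ring of integers of $k$, with uniformiser $\varpi$. Let $G^F=\mathrm{GL}_n(\mathcal O/\varpi^m)$ with $m=r+1\geq 2$, and identify functionals with matrices by the trace form. Let $a\in M_n(\mathbb F_q)$ be semisimple, and let $\bar L$ be its centraliser. Let $\Omega\subset\mathfrak l^F$ be the set of matrices with semisimple part $a$.

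For even $m$ and $\rho$ lying over $\Omega$, Chen's Jordan induction is
$$J(\rho)=\operatorname{Ind}_{(LG^{m/2})^F}^{G^F}\operatorname{Inf}\rho.$$
The conjecture in [Che] is that it equals Lusztig induction.

**Corollary 7.1.** *If $m$ is even, then $R^G_{L,P}\rho=J(\rho)$ for every $P$. For every $m\ge2$, the map $(-1)^{d_U}R^G_{L,P}$ is a bijection from irreducible characters over $\Omega$ to irreducible characters over $G^F\Omega$.*

*Proof.* For $\phi\in\Omega$, the operator $\operatorname{ad}\phi$ is invertible on $\mathfrak n_0$. So $\phi$ is nondegenerate. If $m$ is even, then $\mathfrak n_{r/2}=0$ and $G^{r/2}=G^{m/2}$, and Theorem A gives the formula. Uniqueness of the Jordan decomposition of a matrix gives the hypothesis of Theorem C. ∎

The last two results show that the hypothesis of Theorem B is needed.

**Proposition 7.2.** *Let $x$ be hyperspecial, $r$ an integer, and $P$ $F$-stable. An irreducible $\rho$ satisfies (2) with $(M,Q,\sigma)=(L,P,\rho)$ if and only if it is nondegenerate.*

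*Proof.* One direction is Theorem B. For the other, note that $R_{L,P}^G\rho=\operatorname{Ind}_{P^F}^{G^F}\rho$. In the ordinary Mackey formula for its norm, all terms are nonnegative. The double cosets meeting $\mathcal S^F$ give the right side of (2). So (2) forces $\pi=\operatorname{Ind}_{P^F}^{(PG^r)^F}\rho$ to be irreducible.

Let $\phi$ occur in $\rho$. Every rational point of $\phi+(\mathfrak g_r^*)^{\lambda>0}$ occurs in $\pi$. By Clifford's theorem, these points all lie in $\bar U^F\phi$.

We may take $\lambda$ rational. Suppose $\phi$ is degenerate. Let $j>0$ be least such that the map
$$\mathfrak g_0^{\lambda=j}\to(\mathfrak g_r^*)^{\lambda=j},\qquad z\mapsto B_\phi(z,\cdot),$$
is not bijective. The two spaces have equal dimension, so there is a rational $\eta$ outside the image.

Suppose $u\phi=\phi+\eta$ with $u\in\bar U$. Minimality of $j$ forces the lowest $\lambda$-weight occurring in $u$ to be at least $j$. Then $\eta$ lies in the image, a contradiction. ∎

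**Proposition 7.3.** *Without nondegeneracy, (2) fails for an elliptic Levi subgroup of $\mathrm{GL}_4(\mathbb F_q[t]/t^2)$.*

*Proof.* Consider first $G^F=\mathrm{GL}_{2m}(\mathbb F_q[t]/t^2)$, so that $G=\bar G\ltimes\mathfrak g$ with $\mathfrak g^*=\mathfrak g$. Take $\bar L^F=\mathrm{GL}_m(\mathbb F_{q^2})$. Then $FU=U^-$.

For $\phi\in\mathfrak l^F$ and a representation $\tau$ of the stabiliser $\bar L_\phi^F$, put $\rho=\operatorname{Ind}_{\bar L_\phi^F\mathfrak l^F}^{L^F}(\tau\otimes\psi\phi)$. We claim that
$$R_{L,P}^G\rho=\operatorname{Ind}_{\bar G_\phi^F\mathfrak g^F}^{G^F}\big(R_{\bar L_\phi}^{\bar G_\phi}\tau\otimes\psi\phi\big).\tag{10}$$

Let $g\in Z(\xi,\phi)$ and $\eta=g^{-1}\xi\in\phi+\mathfrak u_1$. Then $\eta=g^{-1}F(g)\cdot F\eta\in\phi+\mathfrak u_1^-$, so $\eta=\phi$. As $\bar G_\phi$ is connected, $\xi\in\bar G^F\phi$.

By Lemma 3.1, $e_\phi R\Gamma_c(X_U)e_\phi$ is computed over $X_U^{\bar G_\phi}$. The proof of that lemma shows that the fibres contribute a rank one local system in degree $2\dim\mathfrak u_1$. The section $\bar G\subset G$ trivialises it equivariantly. This proves (10).

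Now take $m=2$ and $\phi$ regular nilpotent in $\mathfrak l$. Then $\phi^2=0$ and $\bar G_\phi^F=\mathrm{GL}_2(\mathbb F_q[\phi])$. The pair $(\bar G_\phi,\bar L_\phi)$ is the pair $(G,L)$ for $m=1$.

Let $\tau$ be inflated from a character of $\mathbb F_{q^2}^\times$ in general position. Apply (10) with $m=1$ and the zero functional. It shows that $-R_{\bar L_\phi}^{\bar G_\phi}\tau$ is inflated from a cuspidal representation of $\mathrm{GL}(\ker\phi)^F$. So $-R^G_{L,P}\rho$ is a genuine representation.

Let $Q=MV$ be the parabolic attached to a rational hyperplane containing $\ker\phi=\operatorname{im}\phi$. Then $\psi\phi$ is trivial on $(V\cap\mathfrak g)^F$, and $\bar V\cap\bar G_\phi$ acts trivially on $\ker\phi$. By (10), $-R^G_{L,P}\rho$ has nonzero $V^F$-invariants. So the left side of (2) is nonzero for some $\sigma$.

However, $\mathcal S^F=\emptyset$, because no $\mathbb F_q$-line in $\mathbb F_{q^2}^2$ is stable under $\mathbb F_{q^2}^\times$. So the right side of (2) is zero. ∎
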